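\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}

\begin{document}
\title{A Short Proof of the Sharp Moser-Onofri-Aubin Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation
$$
\Delta u+2\rho(e^u-1)=0
$$
on the unit sphere $S^2$, which governs the best constant in the
Moser-Onofri-Aubin inequality. Ghoussoub and Lin proved that $u\equiv0$ is its
only solution when $1<\rho\leq\frac32$, and Gui and Moradifam extended this to
$1<\rho\leq2$. Both proofs use isoperimetric inequalities to obtain axial
symmetry, and then appeal to a separate uniqueness theorem for symmetric
solutions. In this note we cover the whole range $1<\rho\leq2$ by
differentiating the equation twice and integrating by parts once.
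\end{abstract}

\section{Introduction}

Denote by $d\omega$ the rotation invariant probability measure on the unit
sphere $S^2\subset\mathbb R^3$. For $\alpha>0$ and $u\in H^1(S^2)$, put
$$
J_\alpha(u)=\frac{\alpha}{4}\int_{S^2}|\nabla u|^2\,d\omega
+\int_{S^2}u\,d\omega-\ln\int_{S^2}e^u\,d\omega .
$$
Moser \cite{M} showed that $J_1$ has a finite infimum, and Onofri \cite{O} that
this infimum is $0$. Smaller values of $\alpha$ become admissible on the set
$$
\mathcal M:=\Big\{u\in H^1(S^2);\ \int_{S^2}e^u x_j\,d\omega=0
\ \text{ for } j=1,2,3\Big\},
$$
by the following result of Aubin \cite{A}.

\begin{thmA}
For every $\alpha>\frac12$, one has $\inf_{\mathcal M}J_\alpha>-\infty$.
\end{thmA}

Chang and Yang \cite{CY,CY2} found that the infimum is still $0$ for $\alpha$
close to $1$, and proposed the following statement, which is now a theorem of
Gui and Moradifam \cite{GM}.

\medskip
\noindent{\bf The Chang-Yang conjecture:}
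$\inf_{\mathcal M}J_\alpha=0$ for every $\alpha\geq\frac12$.
\medskip

For $\frac12<\alpha<1$ the infimum is attained, and by \cite{CY2} a suitably
normalized minimizer solves
\begin{equation}\label{eq1}
\Delta u+2\rho(e^u-1)=0\quad\text{on }S^2,
\end{equation}
with $\rho=1/\alpha$. One is thus led to classify the solutions of \eqref{eq1}.
They are smooth by elliptic regularity, even if only assumed to lie in
$H^1(S^2)$.

Following the work of Feldman, Froese, Ghoussoub and Gui \cite{FFGG}, it was
shown by Gui and Wei \cite{GW} and by Lin \cite{L} that axially symmetric
solutions vanish when $1<\rho\leq2$. The main theorem of Ghoussoub and Lin
\cite{GL} says that all solutions vanish when $1<\rho\leq\frac32$. They reduce
it to the symmetric case by counting the nodal domains of an angular derivative
of $u$, and by estimating the mass of each domain through Bol's isoperimetric
inequality. In \cite{GM}, the reduction is carried out for $1<\rho\leq2$ by
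means of the sphere covering inequality. On $S^N$ with $N\geq3$, the analogous
problems were recently solved in \cite{GLWY,GHLWXY}, using an integral
representation of $u$ and estimates on second moments.

Our purpose is to give a direct proof of the following theorem.

\begin{thm}\label{thm1}
Let $0<\rho\leq2$ and $\rho\neq1$. Then $u\equiv0$ is the only solution of
\eqref{eq1}.
\end{thm}

This contains the theorem of Ghoussoub and Lin. It also yields the Chang-Yang
conjecture, and so their inequality for $\alpha\geq\frac23-\epsilon_0$ (see
Remark \ref{rem1}). The statement is known from \cite{L,GM}; what we contribute
is the proof. It uses only the product rule and the divergence theorem, and the
axially symmetric case plays no role in it.

The objects that enter the proof have a history. The function $Q$ of Section 3
represents the trace-free part of $\nabla^2u-\frac12du\otimes du$, which is, up
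to a factor, the Schwarzian tensor of Osgood and Stowe \cite{OS}. The plan of
showing that such a tensor vanishes by integrating a divergence goes back to
Obata \cite{Ob}. Dolbeault, Esteban and Jankowiak \cite{DEJ} use this tensor
for the Onofri inequality, which corresponds to $\rho\leq1$. The closest work
to ours is that of Chen, Gui, Moradifam and Zhang \cite{CGMZ}, who prove
uniqueness at $\rho=3$ by a much longer argument. For that value of $\rho$ they
have the first identity of Lemma \ref{lem1} in tensor form, and they also go on
to higher trace-free derivatives, which they integrate against the weight
$e^{-u}$. The commutation of derivatives behind our second identity is the usual
one of Bochner-Kodaira and H\"ormander \cite{H}. The observation that seems to
be new is that, with the weight $e^{-u/2}$, the third order identity has just
two terms, and that both are non-negative for $0<\rho\leq2$.

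\section{The equation in the plane}

We work in the stereographic coordinate
$$
z=y_1+iy_2:=\frac{x_1+ix_2}{1-x_3},\qquad\text{and set}\qquad p:=1+|z|^2 .
$$
A function on $S^2$ and its expression in this coordinate are denoted by the
same letter. Subscripts $z$ and $\bar z$ stand for the derivatives
$\partial_z=\frac12(\partial_{y_1}-i\partial_{y_2})$ and
$\partial_{\bar z}=\frac12(\partial_{y_1}+i\partial_{y_2})$. The round metric
is $4p^{-2}|dz|^2$, so its Laplacian is $p^2\partial_z\partial_{\bar z}$, and
\eqref{eq1} reads
\begin{equation}\label{eq2}
p^2u_{z\bar z}=2\rho(1-e^u)\quad\text{in }\mathbb C .
\end{equation}
We also note that
\begin{equation}\label{logp}
p^2(\ln p)_{z\bar z}=1 .
\end{equation}

To control a boundary term, we shall use the following bound for the operator
$D:=p^2\partial_z$. If $w\in C^\infty(S^2)$ and $k\geq1$, then
\begin{equation}\label{growth}
D^kw=O(|z|^{2k})\quad\text{as }|z|\to\infty .
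\end{equation}
Indeed, $w$ is a smooth function of $\zeta=1/z$ near $\zeta=0$, and
$D=-\bar\zeta^{-2}\widetilde D$, where
$\widetilde D:=(1+|\zeta|^2)^2\partial_\zeta$. Multiplication by
$\bar\zeta^{-2}$ commutes with $\widetilde D$ for $\zeta\neq0$. Hence
$D^kw=(-\bar z^2)^k\widetilde D^kw$, and $\widetilde D^kw$ is bounded near
$\zeta=0$.

\section{Proof of the main theorem}

Given a solution $u$ of \eqref{eq1}, define on $\mathbb C$ the positive weights
$$
a:=p^2e^{-u/2},\qquad b:=p^4e^{-u/2},
$$
and the complex valued functions
$$
Q:=\frac{(a\,u_z)_z}{a},\qquad P:=\frac{(b\,Q)_z}{b}.
$$

\begin{lem}\label{lem1}
The functions $Q$ and $P$ satisfy
\begin{align}
p^2Q_{\bar z}&=2(1-\rho)\,u_z,\label{idQ}\\
p^2P_{\bar z}&=(6-3\rho+\rho e^u)\,Q.\label{idP}
\end{align}
\end{lem}

\noindent{\bf Proof.}
We have $Q=u_{zz}+2(\ln p)_z\,u_z-\frac12u_z^2$. By \eqref{logp} and
\eqref{eq2},
\begin{align*}
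p^2Q_{\bar z}&=(p^2u_{z\bar z})_z+2u_z-p^2u_{z\bar z}\,u_z\\
&=\big(-2\rho e^u+2-2\rho(1-e^u)\big)u_z,
\end{align*}
which is \eqref{idQ}. Next, $P=Q_z+(\ln b)_z\,Q$, so that
$$
p^2P_{\bar z}=\frac{(b\,Q_{\bar z})_z}{a}+p^2(\ln b)_{z\bar z}\,Q .
$$
By \eqref{idQ} we have $b\,Q_{\bar z}=2(1-\rho)\,a\,u_z$, so the first term on
the right is $2(1-\rho)Q$. Since $\ln b=4\ln p-\frac u2$, the second term is
$\big(4-\rho(1-e^u)\big)Q$, by \eqref{logp} and \eqref{eq2}. Adding the two
gives \eqref{idP}. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
Since $b$ is real, $(b\,\overline Q)_{\bar z}=\overline{(b\,Q)_z}=b\,\overline P$.
Together with \eqref{idP}, this gives
\begin{equation}\label{div}
\big(b\,\overline Q\,P\big)_{\bar z}
=b\,|P|^2+a\,(6-3\rho+\rho e^u)\,|Q|^2 .
\end{equation}
Let $w:=e^{-u/2}$, a smooth positive function on $S^2$. The definitions give in
turn $a\,u_z=-2Dw$, $\ b\,Q=-2D^2w$ and $p^2b\,P=-2D^3w$. Therefore, by
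\eqref{growth},
$$
b\,\overline Q\,P=\frac{4\,\overline{D^2w}\;D^3w}{p^6\,w}
=O(|z|^{4+6-12})=O(|z|^{-2}).
$$
By the divergence theorem, the integral of the left side of \eqref{div} over
the disc $\{|z|<R\}$ is $O(1/R)$. Letting $R\to\infty$, we obtain
\begin{equation}\label{main}
\int_{\mathbb C}\Big(b\,|P|^2+a\,\big(3(2-\rho)+\rho e^u\big)\,|Q|^2\Big)\,dy=0 .
\end{equation}
For $0<\rho\leq2$ the coefficient of $|Q|^2$ is positive everywhere, so
$Q\equiv0$. As $\rho\neq1$, \eqref{idQ} now gives $u_z\equiv0$. The real
function $u$ is thus constant, and \eqref{eq1} forces $u\equiv0$.
\hfill$\square$

\begin{rem}\label{rem1}\rm
For completeness, we recall the argument of Chang and Yang \cite{CY2} that leads
from Theorem \ref{thm1} to
\begin{equation}\label{ineq}
J_\alpha(u)\geq0\quad\text{for all }u\in\mathcal M\text{ and all }
\alpha\geq\tfrac12 .
\end{equation}
For fixed $u$, the quantity $J_\alpha(u)$ is continuous and non-decreasing in
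$\alpha$, so we may assume that $\frac12<\alpha<1$. Both $J_\alpha$ and
$\mathcal M$ are invariant under the addition of constants. By Theorem A,
applied with a parameter in $(\frac12,\alpha)$, a minimizing sequence in
$\mathcal M$ with mean zero is bounded in $H^1$. By Moser's inequality, weak
convergence in $H^1$ implies convergence of the exponentials in $L^1$. Hence
there is a minimizer $u\in\mathcal M$, which we normalize by
$\int_{S^2}e^u\,d\omega=1$.

The matrix $\big(\int_{S^2}x_ix_je^u\,d\omega\big)$ is positive definite, so the
Lagrange multiplier rule applies. With $\rho=1/\alpha\in(1,2)$, it gives
$$
\Delta u+he^u=2\rho,\qquad h:=2\rho-\ell,
$$
where $\ell$ is a linear combination of $x_1,x_2,x_3$. In particular $u$ is
smooth. The Kazdan-Warner identity \cite{KW} says that a solution of
$\Delta u+he^u=2\rho$, for any smooth $h$, satisfies
$$
\int_{S^2}e^u\,\nabla h\cdot\nabla x_j\,d\omega
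=(2-2\rho)\int_{S^2}e^u\,h\,x_j\,d\omega,\qquad j=1,2,3 .
$$
By linearity we may replace $x_j$ by $\ell$. Since
$\int_{S^2}e^u\ell\,d\omega=0$, we find
$$
\int_{S^2}e^u\big(|\nabla\ell|^2+2(\rho-1)\ell^2\big)\,d\omega=0 .
$$
So $\ell=0$ and $u$ solves \eqref{eq1}. Theorem \ref{thm1} then shows that
$\inf_{\mathcal M}J_\alpha=J_\alpha(0)=0$, which proves \eqref{ineq}.
\end{rem}

\begin{rem}\rm
The assumption $\rho\neq1$ was used only after we had shown that $Q\equiv0$.
Since $Q=-2(pw)_{zz}/(pw)$ and $pw$ is real, the vanishing of $Q$ means that
$pw$ is a linear combination of $1$, $y_1$, $y_2$ and $|z|^2$. Thus for $\rho=1$
the same proof gives the classical fact that $e^{-u/2}$ is the restriction to
$S^2$ of an affine function.
\end{rem}

\noindent{\bf Concluding remarks.}
(i) The threshold $\rho=2$ that appears in \eqref{main} is the true one, since
Lin \cite{L2} constructed non-constant solutions of \eqref{eq1} for $2<\rho<3$.

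\smallskip
\noindent(ii) Identity \eqref{main} holds for every $\rho$. For $\rho>2$ it shows
that a non-constant solution must satisfy $\min_{S^2}e^u\leq3(\rho-2)/\rho$, so
such solutions cannot stay bounded as $\rho$ decreases to $2$. At $\rho=3$ this
imposes no restriction, and our argument does not recover the uniqueness theorem
of \cite{CGMZ}.

\end{document}
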